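\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Ex}{Ex}
\newcommand{\elem}{\epsilon}
\newcommand{\con}{/}

\begin{document}
\sloppy

\title[Computing exponential growth rates]{The growth rate function of an
exponentially dense class of matroids is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite list of excluded minors that defines an exponentially dense
class of matroids, we show how to compute integers $q,k,d$ and $n_0$ such
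that, for every $n\ge n_0$, the largest simple rank-$n$ matroid in the class
has $\frac{q^{n+k}-1}{q-1}-qd$ elements. This disproves a conjecture of
Geelen and Nelson, which asserts that it is undecidable whether $d=0$.
\end{abstract}

\maketitle

\section{Introduction}

Geelen and Nelson~\cite{densest} proved the following theorem about the
\emph{growth rate function} $h_{\cM}(n)$, the maximum size of a simple
matroid of rank at most $n$ in a minor-closed class $\cM$. Here $\cM$ is
\emph{base-$q$ exponentially dense} if it contains all
$\GF(q)$-representable matroids and $h_{\cM}(n)=O(q^n)$.

\begin{theorem}\label{known}
If $\cM$ is base-$q$ exponentially dense, then there are integers $k,d\ge0$
such that $h_{\cM}(n)=\frac{q^{n+k}-1}{q-1}-qd$ for all sufficiently
large~$n$.
\end{theorem}

By the Growth Rate Theorem~\cite{gkw}, this applies to every minor-closed
class whose growth rate function is finite but not $O(n^2)$.

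Suppose that $\cM$ is specified by finitely many simple excluded minors and
by representability over finitely many finite fields. Geelen and
Nelson~\cite[Theorem 1.3]{densest} showed that $k$, $d$ and a threshold for
$n$ can then be computed, provided that $\cM$ does not contain all
truncations of $\GF(q)$-representable matroids. That proviso holds whenever
at least one field is specified. The remaining case is therefore the class
$\Ex(\cO)$ of matroids with no minor in a finite set $\cO$. For these classes
they conjectured that it is undecidable whether
$d=0$~\cite[Conjecture 1.4]{densest}. Our main result shows that the
conjecture is false.

\begin{theorem}\label{main}
There is an algorithm that, given a finite set $\cO$ of matroids for which
$\Ex(\cO)$ is exponentially dense, computes the base $q$ and integers $k,d,n_0$
such that
\[ h_{\Ex(\cO)}(n)=\frac{q^{n+k}-1}{q-1}-qd \qquad\text{for all } n\ge n_0. \]
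\end{theorem}

The values below $n_0$ can be found by exhaustive search, so the whole
function is determined. We also obtain an explicit family of matroids
attaining the bound; see Corollary~\ref{extreme}.

Write $[n]=\frac{q^n-1}{q-1}$, write $\elem(M)$ for the number of points of
$M$, and let $\cU(\ell)$ be the class of matroids with no
$U_{2,\ell+2}$-minor. A \emph{$k$-projection} is a loopless matroid $X$ such
that
\begin{itemize}
\item the elements of $X$ are the $1$-dimensional subspaces of a
$\GF(q)$-space $V$ of dimension $r(X)+k$, and
\item every flat of $X$ consists of the elements of a subspace of $V$.
\end{itemize}
These are the loopless $k$-element projections of projective geometries
studied in~\cite{densest}. The \emph{loss} of $X$ is
$\lambda(X)=[r(X)+k]-\elem(X)$.

Theorem~\ref{main} follows from two results. The first is an effective upper
bound.

\begin{theorem}\label{upper}
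There is a computable function $n_1(q,\ell,k,m)$ with the following property.
Let $q$ be a prime power, and let $\ell,m\ge2$, $k\ge0$ and
$0\le\lambda\le[3k]$ be integers. If $M\in\cU(\ell)$ has rank at least
$n_1(q,\ell,k,m)$ and $\elem(M)>[r(M)+k]-\lambda$, then $M$ has a minor of
rank at least $m$ that is
\begin{enumerate}[(i)]
\item a projective geometry over a field with more than $q$ elements,
\item the simplification of a $(k+1)$-projection, or
\item the simplification of a $k$-projection with loss less than $\lambda$.
\end{enumerate}
\end{theorem}

The fact that projections govern the growth rate is due to Geelen and
Nelson~\cite{densest}. We give a short proof of the form needed here, without
using Theorem~\ref{known}. The proof passes to a highly connected restriction
and counts points under single-element contractions, as in~\cite{points}, and
it reduces to a spanning projective geometry, as in~\cite{expo}. What keeps it
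short is that the additive constant in the density hypothesis is allowed to
change during the induction.

It remains to decide which projections occur in $\Ex(\cO)$ with arbitrarily
large rank. Our second result shows that it suffices to examine one rank.
Let
\[ \mu(k,s)=(k+1)\bigl((s+k)^2+2\bigr). \]

\begin{theorem}\label{pump}
Let $k\ge0$ and $s\ge1$ be integers and let $X$ be a $k$-projection of rank
at least $\mu(k,s)$. For every $n\ge\mu(k,s)$ there is a $k$-projection $X'$
of rank $n$ such that $\lambda(X')=\lambda(X)$ and every simple minor of $X'$
with at most $s$ elements is isomorphic to a minor of $X$.
\end{theorem}

The bound $\mu(k,s)$ is polynomial. In contrast, our value of $n_0$ comes from
the density Hales--Jewett theorem and is enormous. We do not know whether
$n_0$ can be bounded by a polynomial in the sizes of the excluded minors.

\section{Preliminaries}

Undefined terms are as in Oxley~\cite{oxley}. Throughout, $q$ is a prime
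power. We call a line \emph{long} if it has more than $q+1$ points. For a
non-loop element $e$ of $M$, let
\[ x_M(e)=\sum_L\bigl(\elem(M|L)-q-1\bigr), \]
where $L$ ranges over the long lines containing $e$. The lines through $e$
correspond to the points of $M\con e$, so
\begin{equation}\label{count}
\elem(M)\le 1+q\,\elem(M\con e)+x_M(e).
\end{equation}
Equality holds if every line through $e$ has at least $q+1$ points.

We use two known results. The first is due to Kung~\cite{kung}.

\begin{theorem}\label{kung}
If $\ell\ge2$ and $M\in\cU(\ell)$, then
$\elem(M)\le\frac{\ell^{r(M)}-1}{\ell-1}<\ell^{r(M)}$.
\end{theorem}

The second is the density Hales--Jewett theorem for matroids~\cite{dhj}. The
computability of the bound is recorded in~\cite[Theorem 2.2]{densest}.

\begin{theorem}\label{dhj}
There is a computable function $g(q,\ell,m,\beta)$ such that, for all integers
$\ell,m\ge2$ and rational $\beta>0$, if $M\in\cU(\ell)$ satisfies
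$r(M)\ge g(q,\ell,m,\beta)$ and $\elem(M)\ge\beta q^{r(M)}$, then $M$ has an
$\AG(m-1,q)$-restriction or a $\PG(m-1,q')$-minor for some $q'>q$.
\end{theorem}

A matroid $M$ is \emph{weakly round} if $E(M)$ is not the union of a set of
rank at most $r(M)-1$ and a set of rank at most $r(M)-2$. This property is
preserved by contraction. The next lemma is a variant of the reductions
in~\cite{points,expo}.

\begin{lemma}\label{round}
Every matroid $M$ with $\elem(M)\ge1$ has a weakly round restriction $N$ with
$\elem(N)\ge(4/7)^{r(M)-r(N)}\elem(M)$.
\end{lemma}

\begin{proof}
Choose a restriction $N$ maximizing $(4/7)^{r(N)}\elem(N)$. If $N$ were not
weakly round, then we would have
$\elem(N)\le(\frac47+\frac{16}{49})\elem(N)<\elem(N)$.
\end{proof}

We now collect some facts about projections. If $G\cong\PG(n-1,q)$ is a
spanning restriction of $M$, and $K$ is an independent set of $M$ that spans
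no element of $G$, then $(M\con K)|E(G)$ is a $|K|$-projection.

Let $X$ be a $k$-projection on $V$. We identify a subspace with the set of
elements it contains, and write $\langle J\rangle$ for the linear span of $J$.
Thus $r_X(J)=r_X(\langle J\rangle)$. For a subspace $A$, let
$\nu(A)=\dim A-r_X(A)$. The function $\nu$ is non-decreasing, has $\nu(V)=k$,
and satisfies
\[ \nu(A+B)+\nu(A\cap B)\ge\nu(A)+\nu(B). \]
A $2$-dimensional subspace $A$ is \emph{collapsed} if $\nu(A)=1$. Two distinct
elements are parallel exactly when their linear span is collapsed. Hence every
line of $X$ has at least $q+1$ points. Also $\lambda(X)=\sum_P(|P|-1)$, where
$P$ ranges over the parallel classes. So the loss is determined by the
collapsed subspaces, and it is a multiple of $q$ because each $P$ is a
subspace.

The following lemma is a version of~\cite[Lemma 3.4]{densest}.

\begin{lemma}\label{generic}
Let $X$ be a $k$-projection on $V$. Then $\lambda(X)\le[3k]$. Moreover, there
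is a subspace $S$ with $\dim S\le3k$ such that, for each element $e\notin S$,
\begin{enumerate}[(a)]
\item $X\con e$ is, up to simplification, a $k$-projection with loss
$\lambda(X)$, and
\item $x_X(e)=(q-1)\lambda(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the sum of all subspaces $A$ of dimension at most $3$ that are
minimal subject to $\nu(A)>0$. If such an $A$ is not contained in a subspace
$S'$, then $\nu(A\cap S')=0$ and so $\nu(S'+A)>\nu(S')$. Therefore $S$ is a sum
of at most $k$ of these subspaces, and $\dim S\le3k$. Every collapsed subspace
lies in $S$, which gives $\lambda(X)\le[3k]$.

Let $e\notin S$. No collapsed subspace contains $e$, so $X\con e$ induces a
$k$-projection $X'$ on $V/e$ with $\si(X')\cong\si(X\con e)$. The collapsed
subspaces of $X'$ are the spaces $B/e$ with $e\subseteq B$, $\dim B=3$ and
$\nu(B)>0$. Such a $B$ is not contained in $S$, so it is not minimal subject
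to $\nu(B)>0$. Hence $B=A+e$ for a collapsed subspace $A$ of $X$. Conversely,
$(A+e)/e$ is collapsed whenever $A$ is. Since $S$ maps injectively into $V/e$,
we get $\lambda(X')=\lambda(X)$. This proves (a), and (b) follows because
equality holds in~\eqref{count}.
\end{proof}

The next lemma allows the excluded minors to be non-simple.

\begin{lemma}\label{simple}
Let $N$ be a matroid with at most $s$ elements, and let $X$ be a
$k$-projection of rank at least $2s+1$. Then $\si(X)$ has an $N$-minor if and
only if $X$ has a $\si(N)$-minor.
\end{lemma}

\begin{proof}
The forward implication is clear. For the converse, let $M=\si(X)$ and write
$\si(N)\cong(M\con C)|J$, where $C$ is independent and
$|C|=r(M)-r(N)\ge s+1$. Every line of $M$ has at least three points. The lines
through pairs of elements of $C$ therefore supply at least $s$ loops of
$M\con C$. For each $e\in J$, the lines joining $e$ to the elements of $C$
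supply at least $s$ elements parallel to $e$ in $M\con C$. Hence $M\con C$ has
an $N$-restriction.
\end{proof}

To prove Theorem~\ref{pump} we work in the dual space $W=V^*$. The \emph{dual
function} of a $k$-projection is $\rho(U)=k-\nu(U^\perp)$, defined on the
subspaces $U$ of $W$. It has the following properties.
\begin{enumerate}[(D1)]
\item $\rho(0)=0$, and $0\le\rho(U')-\rho(U)\le\dim U'-\dim U$ whenever
$U\subseteq U'$.
\item $\rho(U+U')+\rho(U\cap U')\le\rho(U)+\rho(U')$.
\item $\rho(U)=k$ whenever $U$ has codimension at most $1$.
\end{enumerate}
Conversely, let $\rho$ be any integer-valued function with these properties,
and put
\begin{equation}\label{rank}
r(J)=\dim\langle J\rangle-k+\rho(\langle J\rangle^\perp).
\end{equation}
Then $r$ is submodular, vanishes on the empty set, equals $1$ on single
elements, and increases by $0$ or $1$ when an element is added. It is thus the
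rank function of a $k$-projection whose dual function is $\rho$. The collapsed
subspaces are the annihilators of the subspaces $U$ of codimension $2$ with
$\rho(U)<k$.

Conditions (D1) and (D2) say that $\rho$ is a $q$-matroid; see~\cite{jp}. In
particular, $J\mapsto\rho(\langle J\rangle)$ is the rank function of a matroid
on the vectors of $W$. Its flats are subspaces. We call them
\emph{$\rho$-flats}, and we denote its closure operator by $\cl_\rho$.

A small minor of a projection may require many contractions. It is
nevertheless visible in a small subspace of $W$.

\begin{lemma}\label{local}
Let $X$ and $X'$ be $k$-projections with dual functions $\rho$ on $W$ and
$\rho'$ on $W'$. Suppose that, for each subspace $U$ of $W'$ with
$\dim U\le s+k$, there is an injective linear map $\pi\colon U\to W$ such that
$\rho(\pi U')=\rho'(U')$ for every subspace $U'$ of $U$. Then every simple
minor of $X'$ with at most $s$ elements is isomorphic to a minor of $X$.
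\end{lemma}

\begin{proof}
Let $N=(X'\con C)|I$ be such a minor, and represent each element of $I$ by a
vector. Let $A=\langle C\rangle$ and $B=\langle C\cup I\rangle$. Choose a
subspace $U_0$ of $B^\perp$ with $\dim U_0\le k$ and
$\rho'(U_0)=\rho'(B^\perp)$, and choose a complement $U_1$ of $B^\perp$ in
$A^\perp$. Then $U=U_0\oplus U_1$ has dimension at most $s+k$.

For $J\subseteq I$, let $U_J$ consist of the functionals in $U_1$ that vanish
on $J$. We have $(A+\langle J\rangle)^\perp=B^\perp\oplus U_J$ and
$B^\perp\subseteq\cl_{\rho'}(U_0)$. So~\eqref{rank} gives
\begin{equation}\label{minor}
r_N(J)=\dim U_1-\dim U_J+\rho'(U_0+U_J)-\rho'(U).
\end{equation}

Take $\pi$ as in the hypothesis, and let $\bar A=(\pi U)^\perp$. For each
$v\in I$, choose a vector $\bar v\in W^*$ that is annihilated by $\pi U_0$ and
satisfies $(\pi u)(\bar v)=u(v)$ for all $u\in U_1$. With
$\bar J=\{\bar v:v\in J\}$ we have
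$(\bar A+\langle\bar J\rangle)^\perp=\pi(U_0+U_J)$. By~\eqref{rank}, the rank
of $\bar J$ in $X\con\bar A$ equals the right-hand side of~\eqref{minor}.
Since $N$ is simple, the vectors $\bar v$ represent distinct elements, and
these form a copy of $N$ in $X\con\bar A$.
\end{proof}

Call a subspace $Y$ of $W$ \emph{$c$-robust} if $\dim Y\ge c$ and every
$\rho$-flat not containing $Y$ meets $Y$ in a subspace of codimension at least
$c$ in $Y$. Our last lemma extends $\rho$ by a new vector that behaves like a
generic vector of a robust subspace.

\begin{lemma}\label{extend}
Let $s\ge1$ and $c=(s+k)^2+2$. Let $X$ be a $k$-projection with dual function
$\rho$ on $W$, and let $Y$ be a $c$-robust subspace. Let
$W'=W\oplus\langle z\rangle$. For $y\in Y$, let $\pi_y\colon W'\to W$ be the
linear map that fixes each vector of $W$ and sends $z$ to $y$. Then
\[ \rho'(U)=\max_{y\in Y}\rho(\pi_yU) \]
is the dual function of a $k$-projection $X'$ of rank $r(X)+1$. Moreover,
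$\lambda(X')=\lambda(X)$, and every simple minor of $X'$ with at most $s$
elements is isomorphic to a minor of $X$.
\end{lemma}

\begin{proof}
Say that $y\in Y$ is \emph{bad} for $U$ if $\rho(\pi_yU)<\rho'(U)$. We first
show that the proportion of vectors in $Y$ that are bad for a given $U$ is at
most $q^{-c}$. If $U\subseteq W$, then none is bad. Otherwise
$U=U_0\oplus\langle z+w\rangle$, where $U_0=U\cap W$ and $w\in W$. Then
$\rho(\pi_yU)$ equals $\rho(U_0)$ if $y+w\in\cl_\rho(U_0)$, and equals
$\rho(U_0)+1$ if not. The set of $y\in Y$ with $y+w\in\cl_\rho(U_0)$ is empty
or is a coset of $Y\cap\cl_\rho(U_0)$. If this set is all of $Y$, then no $y$
is bad. If not, the bound follows from robustness.

Each function $U\mapsto\rho(\pi_yU)$ satisfies (D1) and (D2). An instance of
either condition involves at most four subspaces. Since $q^c>4$, some $y$ is
bad for none of them. Hence $\rho'$ satisfies (D1) and (D2). A subspace of
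codimension at most $1$ in $W'$ meets $W$ in a subspace of codimension at most
$1$ in $W$, so $\rho'$ also satisfies (D3). This defines $X'$.

Next we compare the losses. Any subspace $U_0$ of codimension $2$ in $W$ with
$\rho(U_0)<k$ is a $\rho$-flat, by (D3). It contains $Y$, since $c>2$.
Consequently
\[ \rho'(U_0\oplus\langle z+w\rangle)=\rho(U_0+\langle w\rangle), \]
and this is less than $k$ exactly when $w\in U_0$. On the other hand, if $U$
has codimension $2$ in $W'$ and $\rho'(U)<k$, then $U\cap W$ is such a
subspace $U_0$, again by (D3). The collapsed subspaces of $X'$ are therefore
the annihilators of the spaces $U_0\oplus\langle z\rangle$. Under the natural
identification of $z^\perp$ with $W^*$, these are precisely the collapsed
subspaces of $X$. Thus $\lambda(X')=\lambda(X)$.

Finally, let $U$ be a subspace of $W'$ of dimension at most $h=s+k$. It has at
most $q^{h^2}$ subspaces. The map $\pi_y$ is injective on $U$ unless
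$z-y\in U$, which happens for at most $q^h$ vectors $y$. Since $|Y|\ge q^c$
and $(q^{h^2}+q^h)q^{-c}<1$, there is a $y\in Y$ such that $\pi_y$ is
injective on $U$ and $y$ is bad for no subspace of $U$. Lemma~\ref{local}
completes the proof.
\end{proof}

\section{The main results}

We begin with the statement about projections.

\begin{proof}[Proof of Theorem~\ref{pump}]
It suffices to change the rank by one in either direction. As $\mu(k,s)>3k$,
Lemma~\ref{generic}(a) lowers the rank by one while preserving $k$ and the
loss, and it creates no new simple minors.

To raise the rank, let $c=(s+k)^2+2$, and let $\rho$ on $W$ be the dual
function of $X$. Choose a $\rho$-flat $Y$ maximizing $\dim Y-c\rho(Y)$.
Comparing $Y$ with $W$ gives $\dim Y\ge\dim W-ck\ge c$. If $F$ is a
$\rho$-flat not containing $Y$, then $F\cap Y$ is a $\rho$-flat with
$\rho(F\cap Y)<\rho(Y)$, and so $\dim(F\cap Y)\le\dim Y-c$. Hence $Y$ is
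$c$-robust, and Lemma~\ref{extend} applies.
\end{proof}

We turn to the upper bound.

\begin{proof}[Proof of Theorem~\ref{upper}]
Set
\[ R=4k+1,\qquad T=q^{3k}\ell^{k+2},\qquad b=R(T+2). \]
Let $n$ be the least integer with $n\ge m+k+b+1$ and $q^n\ge q\ell^b+T$. Let
$n'=\max\{2k+1,\,g(q,\ell,n+1,1/q)\}$, and let $n_1=n_1(q,\ell,k,m)$ be the
least integer with $(8/7)^{n_1}\ge2\ell^{n'}$. Suppose that $M$ is a
counterexample. Put $\tau_0=(q-1)\lambda$, and note that $\tau_0<T$.

For an integer $\tau\ge0$, call a matroid $N$
\begin{itemize}
\item \emph{$\tau$-full} if $(q-1)\elem(N)+\tau\ge q^{r(N)+k}$, and
\item \emph{$\tau$-rich} if it has an independent set of $R$ elements $e$,
each with $x_N(e)\ge\tau$.
\end{itemize}
Call $N$ \emph{admissible} if there is an integer $\tau$, with
$\tau_0\le\tau\le T$, such that
\begin{enumerate}[(A1)]
\item $\tau=\tau_0$ or $N$ is $\tau$-rich, and
\item $\tau=T$ or $N$ is $\tau$-full.
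\end{enumerate}

\begin{claim}
Every admissible matroid $N$ has a flat $Z$ of rank at most $b$ such that
$N\con e$ is admissible for all $e\in E(N)-Z$.
\end{claim}

\begin{proof}[Proof of claim]
Take $\tau$ as large as possible. If $\tau=\tau_0$, let $Z_1=\emptyset$.
Otherwise choose $R$ independent elements showing that $N$ is $\tau$-rich.
For each of them, choose at most $\tau$ long lines through it that together
contribute at least $\tau$ to $x_N$. Let $Z_1$ be the union of all these
lines, so $r_N(Z_1)\le R(T+1)$. Contracting an element outside $\cl_N(Z_1)$
does not alter the restriction to $Z_1$, and so it preserves (A1).

If $\tau=T$, let $Z_2=\emptyset$. Otherwise let $Z_2$ be the set of non-loops
$e$ with $x_N(e)>\tau$. In this case $N$ is $(\tau+1)$-full, so by the choice
of $\tau$ it is not $(\tau+1)$-rich. Hence $r_N(Z_2)<R$. For a non-loop
$e\notin Z_2$, inequality~\eqref{count} gives
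\[ q^{r(N)+k}\le(q-1)\elem(N)+\tau
   \le q\bigl((q-1)\elem(N\con e)+\tau\bigr)+q-1. \]
Dividing by $q$ and using integrality shows that $N\con e$ is $\tau$-full.
Thus $Z=\cl_N(Z_1\cup Z_2)$ has the required properties.
\end{proof}

We first find an admissible minor with a spanning projective geometry. Let
$f(r)=[r+k]-\lambda$. For $r\ge2k+1$ we have $f(r)\ge q^{r-1}$ and
$f(r+1)\ge qf(r)$. Let $N$ be the weakly round restriction of $M$ given by
Lemma~\ref{round}. By Theorem~\ref{kung},
\[ \ell^{r(N)}>\elem(N)\ge(4/7)^{r(M)}\,2^{r(M)-1}\ge\ell^{n'}, \]
so $r(N)\ge n'$. Moreover
\[ \elem(N)>(4/7)^{r(M)-r(N)}f(r(M))\ge f(r(N))\ge q^{r(N)-1}. \]
In particular $N$ is $\tau_0$-full, and hence admissible.

Since (i) fails, Theorem~\ref{dhj} gives an $\AG(n,q)$-restriction of $N$.
This restriction has rank greater than $b$. By the claim, we can contract one
of its elements to obtain an admissible matroid with a
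$\PG(n-1,q)$-restriction. Among all admissible contractions of $N$ having a
$\PG(n-1,q)$-restriction, choose one, $M_0$, of minimum rank, and call the
restriction $G$.

Suppose that $G$ is not spanning in $M_0$. Then $r(M_0)\ge b+2$. As $M_0$ is
weakly round, some element lies outside both the closure of $E(G)$ and the
flat given by the claim. Contracting this element contradicts the choice of
$M_0$. So $G$ is spanning and $r(M_0)=n$.

Let $K$ be a maximal independent set of $M_0$ such that $K$ spans no element
of $G$ and $M_1=M_0\con K$ is admissible. Fix $\tau$ satisfying (A1) and (A2)
for $M_1$. Let $K'$ be a maximal independent set of $M_1$ that spans no
element of $G$ in $M_1$. We have $|K|+|K'|\le k$, since otherwise contracting
$k+1$ elements of $K\cup K'$ in $M_0$ would give (ii). By the maximality of
$K'$, every point of $M_1\con K'$ contains an element of $G$. Therefore
$X=(M_1\con K')|E(G)$ is a $(|K|+|K'|)$-projection with
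$\si(X)\cong\si(M_1\con K')$. Let $S$ be the subspace given by
Lemma~\ref{generic} for $X$.

If $M_1$ is $\tau$-rich then, since $r_{M_1}(K'\cup S)\le4k<R$, there is an
element $e\notin\cl_{M_1}(K'\cup S)$ with $x_{M_1}(e)\ge\tau$. In $M_1\con K'$
this element lies in the same point as an element of $E(G)-S$. So
Lemma~\ref{generic} gives
\begin{equation}\label{key}
x_{M_1}(e)\ge\tau\qquad\text{and}\qquad
x_{M_1\con K'}(e)=(q-1)\lambda(X)\le q^{3k}-1.
\end{equation}

Suppose that $\tau=T$. Then $M_1$ is $\tau$-rich, and we may take $e$ as
in~\eqref{key}. Each long line of $M_1$ through $e$ either lies in
$\cl_{M_1}(K'\cup\{e\})$ or spans a long line of $M_1\con K'$ through $e$.
The long lines of $M_1$ through $e$ are therefore covered by at most $q^{3k}$
flats of rank at most $k+2$. Theorem~\ref{kung} now gives
$x_{M_1}(e)<q^{3k}\ell^{k+2}=T$, a contradiction. Hence $\tau<T$, and $M_1$ is
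$\tau$-full.

By the maximality of $K$, every point of $M_1$ that contains no element of $G$
lies in the flat given by the claim for $M_1$. Thus
$\elem(M_1)\le[n]+\ell^b$, and
\[ q^{n-|K|+k}\le(q-1)\elem(M_1)+\tau<q^n+q\ell^b+T\le q^{n+1}. \]
It follows that $|K|=k$ and $K'=\emptyset$.

So $X$ is a $k$-projection of rank $n-k\ge m$ with $\si(X)\cong\si(M_1)$.
Since (iii) fails, $\lambda(X)\ge\lambda$. Since $M_1$ is $\tau$-full and
$\elem(M_1)=[r(M_1)+k]-\lambda(X)$, we have
\[ \tau>(q-1)\lambda(X)\ge\tau_0. \]
By (A1), the matroid $M_1$ is $\tau$-rich. But then~\eqref{key}, with
$K'=\emptyset$, gives $\tau\le(q-1)\lambda(X)$, a contradiction.
\end{proof}

The algorithm is now a finite search.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cM=\Ex(\cO)$, let $q$ be its base, and let $s$ be the largest size of a
member of $\cO$. No member of $\cO$ is $\GF(q)$-representable. Since
$h_{\cM}(2)$ is finite, some member of $\cO$ is a minor of a line, and this
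member must be $U_{2,a}$ with $q+2\le a\le s$. Hence $\cM\subseteq\cU(s)$.

For each prime power $q'>q$, some member of $\cO$ is $\GF(q')$-representable,
since otherwise $\cM$ would contain every projective geometry over $\GF(q')$.
By Lemma~\ref{simple}, applied over $\GF(q')$, that member is a minor of
$\PG(2s,q')$. So $\cM$ contains no projective geometry of rank at least $2s+1$
over a field with more than $q$ elements. We also see that $q$ is the largest
prime power, at most $s$, for which no member of $\cO$ is
$\GF(q)$-representable. This lets us compute $q$.

Call a projection \emph{allowed} if it has no $\si(N)$-minor for any
$N\in\cO$. By Lemma~\ref{simple}, a projection of rank at least $2s+1$ is
allowed exactly when its simplification is in $\cM$. Note that
$\mu(j,s)\ge2s+1$ for all $j\ge0$.

For $j=0,1,2,\dots$, test by exhaustive search whether there is an allowed
$j$-projection of rank $\mu(j,s)$. The test succeeds for $j=0$. If it succeeds
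for $j$, then Theorem~\ref{pump} and Lemma~\ref{generic} give
$h_{\cM}(n)\ge[n+j]-[3j]$ for all large $n$. As $h_{\cM}(n)=O(q^n)$, the test
eventually fails. Let $k+1$ be the first value for which it does. Compute the
least loss $\lambda$ of an allowed $k$-projection of rank $\mu(k,s)$, and put
$d=\lambda/q$. We have $\lambda\le[3k]$, and Theorem~\ref{pump} gives
\[ h_{\cM}(n)\ge[n+k]-\lambda\qquad\text{for all } n\ge\mu(k,s). \]

Let $m=\mu(k+1,s)$. By Theorem~\ref{pump} again, no $(k+1)$-projection of rank
at least $m$ is allowed, and every allowed $k$-projection of rank at least $m$
has loss at least $\lambda$. So no matroid in $\cM$ has a minor of the kind
described in Theorem~\ref{upper}. With $n_1=n_1(q,s,k,m)$, it follows that
\[ \elem(M)\le[r(M)+k]-\lambda \]
for every $M\in\cM$ of rank at least $n_1$. Members of $\cM$ of smaller rank
have fewer than $s^{n_1}$ points, by Theorem~\ref{kung}. Finally, compute
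$n_0\ge\max\{m,n_1\}$ such that $[n_0+k]-\lambda\ge s^{n_1}$. Then
$h_{\cM}(n)=[n+k]-qd$ for all $n\ge n_0$.
\end{proof}

\section{Extremal matroids}

The proof also shows that a single finite object describes an extremal matroid
in every large rank. We keep the notation $q,s,k,d,n_0$ from the proof of
Theorem~\ref{main}, and write $\mu=\mu(k,s)$.

\begin{corollary}\label{extreme}
Given $\cO$ as in Theorem~\ref{main}, one can compute a dual function $\rho$
on a space $W$ of dimension $\mu+k$, and a subspace $Y$ of $W$, with the
following property. For $n\ge n_0$ and each subspace $U$ of
$W\oplus\GF(q)^{n-\mu}$, let
\[ \rho_n(U)=\max_{\varphi}\;\rho\bigl(\{w+\varphi(v):(w,v)\in U\}\bigr), \]
where $\varphi$ ranges over the linear maps from $\GF(q)^{n-\mu}$ to $Y$. Then
$\rho_n$ is the dual function of a rank-$n$ $k$-projection whose
simplification is in $\Ex(\cO)$ and has $h_{\Ex(\cO)}(n)$ elements.
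\end{corollary}

\begin{proof}
Let $\rho$ be the dual function of an allowed $k$-projection of rank $\mu$ and
loss $qd$. Let $Y$ be the $c$-robust subspace chosen in the proof of
Theorem~\ref{pump}. The function $\rho'$ in Lemma~\ref{extend} agrees with
$\rho$ on $W$, so each $\rho'$-flat meets $W$ in a $\rho$-flat. Hence $Y$ is
also $c$-robust for $\rho'$. We may therefore apply Lemma~\ref{extend}
$n-\mu$ times with the same $Y$, and the resulting function is $\rho_n$. The
corresponding projection is allowed and has loss $qd$, so the result follows
from Lemma~\ref{simple} and Theorem~\ref{main}.
\end{proof}

Truncations, which are the exceptional case in~\cite{densest}, fit this
description directly. The truncation of a large projective geometry has $k=1$
and $\rho(U)=1$ for every $U\ne0$. Taking $Y=W$ produces the truncations of
all larger projective geometries.

\end{document}
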